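\documentclass[11pt]{amsproc}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\F{{\mathbf F}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Three commutator equations]{The two-skeleton of the three-torus is a Kervaire complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the equations obtained by inserting arbitrary coefficients into the words $[x,y]$, $[y,z]$ and $[z,x]$ can be solved simultaneously over every group. In particular, any three elements of a group are the pairwise commutators of three elements of a larger group. This answers a question of Nitsche and Thom for all systems in which the variables do not cancel when the coefficients are deleted. For systems with cancellation we obtain only a partial answer. The proof combines HNN extensions with graphical small cancellation theory.
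\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The subject of this note is a system of three commutator equations. We begin with the simplest version of the problem. Every element $c$ of a group $G$ becomes a commutator in some overgroup: adjoin a free letter $y$, and then a letter $x$ conjugating $y$ to $cy$. On the other hand, the six commutators of four elements cannot be prescribed at will. If $x$ and $y$ commute with $x'$ and $y'$, then $[x,y]$ has to commute with $[x',y']$. The case of three elements lies in between. Their commutators are tied together by the Hall--Witt identity, and it is not obvious whether this puts any restriction on their values.

Nitsche and Thom \cite{NT} asked whether every system of equations with content $[x,y]$, $[y,z]$, $[z,x]$ is solvable over all Connes-embeddable groups. They singled out this example because the Hall--Witt identity places it beyond the topological method of Gerstenhaber and Rothaus \cite{GR}, and beyond their own extension of that method to covering spaces. The same identity rules out Gersten's criterion of diagrammatic reducibility \cite{Ge1}.

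Our main result gives a positive answer, over all groups, whenever deleting the coefficients leaves the three commutators letter for letter. In Gersten's terminology, the two-skeleton of the three-torus is a Kervaire complex. We also treat one family of systems with cancellation. \emph{We do not settle the question of Nitsche and Thom for arbitrary words.} The precise statements are Theorems \ref{main}, \ref{three} and \ref{cancel}.

\vspace{0.2cm}

Section \ref{sec:results} fixes the terminology, reviews earlier work and states the results. In Section \ref{sec:tools} we encode a system by a labelled octahedron and assemble the tools. Section \ref{sec:solve} contains the proofs, followed by an application to right-angled Artin groups.

\section{The main results}\label{sec:results}

\subsection{Equations and two-complexes}

We write $[s,t]=sts^{-1}t^{-1}$ and denote by $\F_n$ the free group of rank $n$. A \emph{system of equations} over a group $G$ is a family $w_1,\dots,w_m\in G*\F_n$. It is \emph{solvable over} $G$ if the equations $w_i=1$ have a common solution in a group containing $G$. This happens exactly when $G$ embeds in the \emph{solution group} $(G*\F_n)/\ncl{w_1,\dots,w_m}$. The \emph{content} of the system is its image in $\F_n$.

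Deleting the coefficients without reducing the resulting words gives a presentation, and hence a two-complex. A presentation complex is called \emph{Kervaire} if every system which gives rise to it is solvable, whatever the coefficient group. Gersten \cite{Ge1} proved that diagrammatically reducible complexes are Kervaire. Such complexes are aspherical.

The other main source of solutions is homological. A system is \emph{non-singular} if the exponent sum vectors of its equations are linearly independent, that is, if its two-complex has trivial second homology. The degree argument of Gerstenhaber and Rothaus, in the form given to it by Pestov, yields the following theorem; see \cite[Theorem 1.2]{NT}.

\begin{theorem}[\cite{GR,Pe}]\label{gr}
Every non-singular system over a Connes-embeddable group is solvable over that group.
\end{theorem}

Howie \cite{Ho} conjectured the same conclusion for all groups, and a proof has been given in the preprint \cite{OA}. We will not use it. Nitsche and Thom \cite{NT} showed that in Theorem \ref{gr} it is enough for some covering of the two-complex to have trivial second homology. This fails for the presentation complex of
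$$\Z^3=\langle x,y,z\mid [x,y],\ [y,z],\ [z,x]\rangle,$$
which is the two-skeleton of the standard cell structure on the three-torus. Its second homology is $\Z^3$, and the boundary of a cube is a non-zero cycle in every proper connected covering. They therefore posed the following question.

\begin{question}[\cite{NT}]\label{q}
Is every system with content $[x,y]$, $[y,z]$, $[z,x]$ over a Connes-embeddable group solvable over that group?
\end{question}

\begin{remark}
Every map from the two-sphere to this complex is null-homologous, so abelian coefficients give no obstruction. This property alone does not guarantee solvability, as an example of Gersten shows; see \cite{Ge2} and \cite[Section 3]{NT}. In that example some equations force certain elements to centralize a coefficient, while another equation prescribes a non-centralizing value for their product.
\end{remark}

\subsection{Statement of the main results}

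\begin{theorem}\label{main}
Let $G$ be any group and let $g_1,\dots,g_{12}\in G$. Then the system
\begin{align*}
x\,g_1\,y\,g_2\,x^{-1}g_3\,y^{-1}g_4&=1,\\
y\,g_5\,z\,g_6\,y^{-1}g_7\,z^{-1}g_8&=1,\\
z\,g_9\,x\,g_{10}\,z^{-1}g_{11}\,x^{-1}g_{12}&=1
\end{align*}
is solvable over $G$. In other words, the two-skeleton of the three-torus is Kervaire.
\end{theorem}

The obstruction for four variables mentioned in the introduction is from \cite{NT}. Together with Theorem \ref{main}, it shows that the two-skeleton of the $n$-torus is Kervaire if and only if $n\le 3$.

Most systems in Theorem \ref{main} can be solved by two successive HNN extensions. We will show that all the others can be transformed into the following special case, which is proved first.

\begin{theorem}\label{three}
Let $a,b,c$ be elements of a group $G$. Then some group containing $G$ has elements $x,y,z$ with
$$[y,z]=a,\qquad [z,x]=b,\qquad [x,y]=c.$$
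\end{theorem}

The proof rests on a symmetry between four indices which is not visible in these equations. It reduces the degenerate cases to two, both of which have explicit solutions. In the remaining case a small cancellation condition holds.

\begin{corollary}\label{cep}
The elements $[y,z]$, $[z,x]$, $[x,y]$ freely generate a subgroup $P\le\F_3$ with the congruence extension property: every normal subgroup $N$ of $P$ satisfies $P\cap\ncl{N}=N$, where the normal closure is taken in $\F_3$.
\end{corollary}

Finally, the theorem of Gerstenhaber and Rothaus gives a positive answer to Question \ref{q} for a family of systems with an unlimited amount of cancellation.

\begin{theorem}\label{cancel}
Let $G$ be a Connes-embeddable group and let $\F_2$ be free on $x,y$. Let $u,u'\in G*\F_2$ have content $x$, and let $v,v'\in G*\F_2$ have content $y$. Then the system
$$[u,v]=1,\qquad zuz^{-1}=u',\qquad zvz^{-1}=v'$$
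is solvable over $G$.
\end{theorem}

\section{Labelled graphs and free subgroups}\label{sec:tools}

We use the normal form theorems for amalgamated products and HNN extensions, including Britton's lemma, as in \cite[Chapter IV]{LS}.

\subsection{The octahedron}\label{sec:oct}

A \emph{$G$-labelling} of a simplicial graph assigns to each oriented edge $(p,q)$ an element $\ell(p,q)\in G$, with $\ell(q,p)=\ell(p,q)^{-1}$. The label of a path is the product of the labels of its edges. A function $h$ from the vertices to $G$ defines a \emph{gauge transformation}
$$\ell(p,q)\longmapsto h(p)^{-1}\ell(p,q)\,h(q).$$
It replaces the label of each closed path by a conjugate. By a gauge transformation, all labels on any given subtree can be made trivial, and $h$ can be taken trivial at a chosen vertex.

Let $\mathcal O$ be the octahedron with vertices $x^\pm,y^\pm,z^\pm$, where $s^+$ is opposite to $s^-$. It is the link of the vertex of the three-torus, and we think of $s^-$ as the beginning and $s^+$ as the end of the letter $s$. For a $G$-labelling $\ell$ of $\mathcal O$ and distinct $s,t\in\{x,y,z\}$, put
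$$w_{s,t}=s\;\ell(s^+,t^-)\;t\;\ell(t^+,s^+)\;s^{-1}\,\ell(s^-,t^+)\;t^{-1}\,\ell(t^-,s^-).$$
The word $w_{t,s}$ is a cyclic permutation of $w_{s,t}^{-1}$. Each of the twelve edges of $\mathcal O$ occurs exactly once in $w_{x,y},w_{y,z},w_{z,x}$. Thus the systems of Theorem \ref{main} correspond exactly to the $G$-labellings of $\mathcal O$.

The following operations do not affect solvability.
\begin{enumerate}
\item Permuting the variables.
\item Replacing a variable $s$ by $s^{-1}$ and interchanging $s^+$ with $s^-$. This replaces $w_{s,t}$ by a cyclic permutation of its inverse.
\item Applying a gauge transformation $h$ and using $h(s^-)^{-1}s\,h(s^+)$ as the new variable in place of $s$. This replaces each $w_{s,t}$ by a conjugate.
\end{enumerate}
We call a triangle of $\mathcal O$ \emph{active} if its boundary has non-trivial label. Gauge transformations preserve this property.

For a vertex $p\in\{z^+,z^-\}$, set
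$$x_p=\ell(p,x^-)\,x\,\ell(x^+,p),\qquad y_p=\ell(p,y^-)\,y\,\ell(y^+,p).$$
After a cyclic permutation, the equations $w_{x,z}=1$ and $w_{y,z}=1$ read
\begin{equation}\label{stable}
z\,x_{z^+}\,z^{-1}=x_{z^-},\qquad z\,y_{z^+}\,z^{-1}=y_{z^-}.
\end{equation}
So we are led to compare two pairs of elements in the solution group of the remaining equation.

\subsection{Free pairs}

\begin{lemma}\label{free}
The group $G$ embeds in $H=(G*\F_2)/\ncl{w_{x,y}}$. If $p\in\{z^+,z^-\}$ lies in at least two active triangles, then $x_p$ and $y_p$ freely generate a free subgroup of $H$.
\end{lemma}

\begin{proof}
Apply a gauge transformation with $h(p)=1$ which makes the labels of the four edges at $p$ trivial. The new variables are then $x_p$ and $y_p$, and we call them $x$ and $y$ again. Write
$$w_{x,y}=x\,g_1\,y\,g_2\,x^{-1}g_3\,y^{-1}g_4.$$
The four triangles at $p$ have labels $g_1^{\pm1},\dots,g_4^{\pm1}$. Put $u=g_1yg_2$ and $v=g_4^{-1}yg_3^{-1}$. Both have exponent sum one in $y$, so they have infinite order in $G*\langle y\rangle$. Hence $H$ is the HNN extension of $G*\langle y\rangle$ with relation $xux^{-1}=v$. In particular, $G$ embeds in $H$.

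Now assume that at least two of the $g_i$ are non-trivial.

Suppose first that $u\ne y$ and $v\ne y$. If $u^k=y^l$ with $k>0$, then $k=l$, and the normal form
$$u^k=g_1\,y\,(g_2g_1)\,y\cdots y\,g_2$$
shows that $g_1=g_2=1$, a contradiction. Thus $\langle u\rangle\cap\langle y\rangle=1$, and likewise $\langle v\rangle\cap\langle y\rangle=1$. By Britton's lemma, no non-empty reduced word in $x$ and $y$ is trivial in $H$.

Suppose next that $u=y$; the case $v=y$ is symmetric. Then $g_1=g_2=1$, so $g_3\ne1$ and $g_4\ne1$. Substitute $v=g_4^{-1}yg_3^{-1}$ into a non-empty reduced word in $y$ and $v$. Two consecutive occurrences of $y$ with opposite signs can only come from one of the subwords
$$yv^{-1},\qquad vy^{-1},\qquad y^{-1}v,\qquad v^{-1}y.$$
They are then separated by $g_3^{\pm1}$ or $g_4^{\pm1}$, so they do not cancel. Therefore $B=\langle y,v\rangle$ is free on $y$ and $v$. Since $B$ contains both associated subgroups, Britton's lemma shows that the natural map
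$$\langle B,x\mid xyx^{-1}=v\rangle\longrightarrow H$$
is injective. Eliminating $v$, we see that the group on the left is free on $x$ and $y$.
\end{proof}

\subsection{Graphical small cancellation}

We recall one result from the graphical version of small cancellation theory, which goes back to Gromov \cite{Gro}.

Let $\Delta$ be a connected graph, possibly infinite, whose edges are oriented and marked with letters from a set $S$. Every path then spells a word in $S^{\pm1}$. Assume that the marking is \emph{reduced}: no two edges with the same letter have the same initial vertex or the same terminal vertex. An \emph{essential piece} is a reduced path that spells the same word as another path, to which it is not carried by any automorphism of the marked graph. The graph satisfies the condition $\mathrm{Gr}(6)$ if no homotopically non-trivial closed path is a concatenation of fewer than six essential pieces.

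Let $G(\Delta)$ be the group generated by $S$, with the words spelled by all closed paths as relators.

\begin{theorem}[Gruber {\cite[Lemma 4.1]{Gru}}]\label{gruber}
If $\Delta$ satisfies $\mathrm{Gr}(6)$, then the natural map from $\Delta$ to the Cayley graph of $G(\Delta)$ is injective. In particular, a path in $\Delta$ spells the trivial element of $G(\Delta)$ if and only if it is closed.
\end{theorem}

\section{Solvability of the equations}\label{sec:solve}

\subsection{A symmetric form of the commutator equations}

Let $K_4$ be the complete graph on the vertices $0,1,2,3$. To a $G$-labelling $\gamma$ of $K_4$ we associate the system
\begin{equation}\label{sym}
q_iu_j=\gamma(i,j)\,q_ju_i\qquad(i\ne j)
\end{equation}
in the eight variables $q_0,\dots,q_3,u_0,\dots,u_3$. The equations for $(i,j)$ and $(j,i)$ are equivalent. Solvability of \eqref{sym} is invariant under all permutations of the four vertices. It is also invariant under a gauge transformation $h$, which amounts to replacing $q_i$ by $h(i)^{-1}q_i$.

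We call $\gamma$ \emph{normalized} if $\gamma(0,j)=1$ for $j=1,2,3$. In that case we write
$$a=\gamma(2,3),\qquad b=\gamma(3,1),\qquad c=\gamma(1,2).$$

\begin{lemma}\label{equiv}
For normalized $\gamma$, the system \eqref{sym} is solvable over $G$ if and only if the system
\begin{equation}\label{comm}
[x_2,x_3]=a,\qquad [x_3,x_1]=b,\qquad [x_1,x_2]=c
\end{equation}
is solvable over $G$.
\end{lemma}

\begin{proof}
Given a solution of \eqref{comm}, put $x_0=1$ and $q_i=u_i=x_i$.

Conversely, given a solution of \eqref{sym}, put $x_i=q_iq_0^{-1}$. The equations for $(0,j)$ give $u_j=q_0^{-1}q_ju_0$, and hence $q_iu_j=x_ix_j\,q_0u_0$. So \eqref{sym} becomes $x_ix_j=\gamma(i,j)\,x_jx_i$.
\end{proof}

We first deal with the labellings in which a short cycle has trivial label.

\begin{lemma}\label{short}
If some cycle of length three or four in $K_4$ has trivial label, then \eqref{sym} is solvable over $G$.
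\end{lemma}

\begin{proof}
After permuting the vertices, the cycle is $0,1,2,0$ or $0,1,2,3,0$. Now normalize $\gamma$. Then $c=1$ in the first case and $ca=1$ in the second. We solve \eqref{comm}, writing $x,y,z$ for $x_1,x_2,x_3$.

Let $e_1,e_2$ be a basis of $\Z^2$, written multiplicatively, and work in $G\times\Z^2$. For $g,g'\in G$, the pair $(ge_1,g'e_2)$ is a basis of a free abelian subgroup as soon as $g=1$ or $g'=1$. Any two such pairs are conjugate in an HNN extension of $G\times\Z^2$.

If $c=1$, put $x=b^{-1}e_1$ and $y=e_2$, and adjoin $z$ with
$$zxz^{-1}=e_1=bx,\qquad zyz^{-1}=a^{-1}e_2=a^{-1}y.$$
Then $[x,y]=1$, $[z,x]=b$ and $[y,z]=y\,(a^{-1}y)^{-1}=a$.

If $ca=1$, put $y=ae_2$, and adjoin $z$ with
$$ze_1z^{-1}=be_1,\qquad zyz^{-1}=e_2.$$
Put $x=e_1z$. Then
$$[y,z]=ye_2^{-1}=a,\qquad [z,x]=ze_1z^{-1}e_1^{-1}=b,\qquad [x,y]=e_1e_2e_1^{-1}y^{-1}=a^{-1}=c.\qedhere$$
\end{proof}

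\begin{lemma}\label{long}
If every cycle of length three or four in $K_4$ has non-trivial label, then \eqref{sym} is solvable over $G$.
\end{lemma}

\begin{proof}
Normalize $\gamma$. We may assume that $G=\langle a,b,c\rangle$, since an overgroup of $\langle a,b,c\rangle$ containing a solution can be amalgamated with $G$ over that subgroup.

Let $\widetilde K$ be the covering of $K_4$ with vertex set $G\times\{0,1,2,3\}$, in which $(g,i)$ is joined to $(g\gamma(i,j),j)$. It is connected, and $G$ acts on it by left multiplication, transitively on the lifts of each oriented edge. Let $\Delta$ be obtained by subdividing each edge of $\widetilde K$ at its midpoint. Orient both halves towards the midpoint. For an edge lying over $\{i,j\}$, mark the half which starts over $i$ with the letter $u_j$, and the half which starts over $j$ with the letter $u_i$. Crossing this edge from $i$ to $j$ thus spells $u_ju_i^{-1}$. The marking is reduced.

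We claim that $\Delta$ satisfies $\mathrm{Gr}(6)$.

A reduced path of length at least three has a midpoint among its interior vertices. Its word therefore contains a subword $u_ju_i^{-1}$. Such a subword can only be spelled by crossing an edge over $\{i,j\}$ from $i$ to $j$. Since the marking is reduced, two reduced paths of length at least three which spell the same word differ by an element of $G$. Hence essential pieces have length at most two.

A simple closed path in $\widetilde K$ projects to a closed walk in $K_4$ with trivial label and without backtracking, even cyclically. By hypothesis its length is not three or four. A closed walk of length five in $K_4$ visits some vertex twice, so it splits into two closed walks, one of length at most two. This forces a backtrack. Thus $\widetilde K$ has girth at least six, and $\Delta$ has girth at least twelve. The claim follows.

Consider the two homomorphisms
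$$\lambda\colon\pi_1(K_4,0)\to G,\qquad \omega\colon\pi_1(K_4,0)\to G(\Delta),$$
where $\lambda$ sends a loop to its label, and $\omega$ replaces each edge $(i,j)$ by $u_ju_i^{-1}$. The map $\lambda$ is onto. A loop lies in $\ker\lambda$ exactly when its lift to $\Delta$ is closed. By Theorem \ref{gruber}, this happens exactly when it lies in $\ker\omega$. So $\omega$ induces an embedding of $G$ in $G(\Delta)$.

For distinct $i,j\in\{1,2,3\}$, the loop $0,i,j,0$ has label $\gamma(i,j)$. Its image under $\omega$ is
$$u_iu_0^{-1}\cdot u_ju_i^{-1}\cdot u_0u_j^{-1}=[\,u_iu_0^{-1},\,u_ju_0^{-1}\,].$$
Hence the elements $x_i=u_iu_0^{-1}$ solve \eqref{comm}, and Lemma \ref{equiv} completes the proof.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{three}]
Let $\gamma$ be the normalized labelling determined by $a,b,c$. One of Lemmas \ref{short} and \ref{long} applies to it, and the theorem follows from Lemma \ref{equiv}.
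\end{proof}

\begin{proof}[Proof of Corollary \ref{cep}]
Apply Theorem \ref{three} to the free group on $a,b,c$. This gives a homomorphism defined on $\F_3$ which sends the three commutators to a free basis of a subgroup. So they freely generate $P$. Now apply the theorem to $P/N$ and the images of the three commutators. We obtain a homomorphism defined on $\F_3$ whose kernel meets $P$ in exactly $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ell$ be the labelling of $\mathcal O$ which encodes the system.

Suppose first that there are two opposite vertices, each of which lies in at least two active triangles. We may assume that they are $z^+$ and $z^-$. By Lemma \ref{free}, both $(x_{z^+},y_{z^+})$ and $(x_{z^-},y_{z^-})$ are bases of free subgroups of $H$. By \eqref{stable}, the solution group is an HNN extension of $H$, and so it contains $G$.

Otherwise, after inverting some of the variables, each of $x^+$, $y^+$, $z^+$ lies in at most one active triangle. We distinguish two cases.

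\smallskip
\emph{Case 1: no active triangle contains two of the vertices $x^+,y^+,z^+$.} Then the triangle $x^+y^+z^+$ and its three neighbours are inactive. Their union is a disc, which contains every edge of $\mathcal O$ except the three edges of $x^-y^-z^-$. Make the labels trivial on a spanning tree of this disc. Since the disc is simply connected and its triangles are inactive, all labels on it become trivial. The equations now read
$$[s,t]\,\ell(t^-,s^-)=1,$$
and Theorem \ref{three} applies.

\smallskip
\emph{Case 2: some active triangle contains two of these vertices,} say $x^+$ and $y^+$. Then every other triangle through $x^+$ or $y^+$ is inactive. This is the only property that we need, so we may invert $z$ if necessary and assume that the active triangle is $x^+y^+z^-$.

Make the labels trivial on the tree formed by the four edges at $z^+$ and the edge $z^-x^-$. The inactive triangles $x^+y^+z^+$, $x^+y^-z^+$, $x^-y^+z^+$ give
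$$\ell(x^+,y^+)=\ell(x^+,y^-)=\ell(x^-,y^+)=1.$$
The inactive triangles $x^-y^+z^-$ and $x^+y^-z^-$ then give
$$\ell(y^+,z^-)=1,\qquad \ell(z^-,x^+)=\ell(z^-,y^-).$$
Put $g=\ell(z^-,y^-)$ and $c=\ell(x^-,y^-)$. By \eqref{stable}, the system is
$$[x,y]=c,\qquad zxz^{-1}=xg^{-1},\qquad zyz^{-1}=gy.$$
Replace the variable $x$ by $s=xy$. Since $[s,y]=[x,y]$, we obtain the equivalent system
$$[s,y]=c,\qquad [z,s]=1,\qquad [y,z]=g^{-1}.$$
It is solvable by Theorem \ref{three}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cancel}]
The system $u=1$, $v'=1$ in the variables $x,y$ is non-singular. By Theorem \ref{gr}, it has a solution $(\xi,\eta)$ in some group $G'\supseteq G$. In $G'\times\Z^2$, put $x=\xi e_1$ and $y=\eta e_2$. Then
$$(u,v)=\bigl(e_1,\ v(\xi,\eta)\,e_2\bigr),\qquad (u',v')=\bigl(u'(\xi,\eta)\,e_1,\ e_2\bigr).$$
Both pairs are bases of free abelian subgroups. Thus $[u,v]=1$, and we can adjoin $z$ as the stable letter of an HNN extension.
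\end{proof}

\subsection{Related results and open cases}

Theorem \ref{main} decides the Kervaire property for a larger class of complexes. For a finite simplicial graph $\Lambda$, let $K_\Lambda$ be the presentation complex of the right-angled Artin group
$$A_\Lambda=\langle\, s\in V(\Lambda)\mid [s,t]\ \text{for each edge }\{s,t\}\,\rangle.$$

\begin{proposition}\label{raag}
Suppose that no two triangles of $\Lambda$ have a common edge. Then $K_\Lambda$ is Kervaire if and only if any two distinct triangles of $\Lambda$ are disjoint and not joined by an edge.
\end{proposition}

\begin{proof}
Assume that the condition holds, and consider a system over $G$ with complex $K_\Lambda$. The vertices which lie in triangles span a disjoint union of triangles. By Theorem \ref{main}, the solution group of the corresponding subsystem is an amalgamated product over $G$, so it contains $G$.

Add the other vertices one at a time. Let $t$ be the next vertex, and let $s_1,\dots,s_k$ be its neighbours among the earlier ones. They are pairwise non-adjacent, so they freely generate a subgroup of $A_\Lambda$. The new equations have the form
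$$t\,(a_is_ib_i)\,t^{-1}=c_is_id_i\qquad(1\le i\le k)$$
with $a_i,b_i,c_i,d_i\in G$. Killing $G$ maps the current solution group to $A_\Lambda$, and sends both $(a_is_ib_i)_i$ and $(c_is_id_i)_i$ to $(s_i)_i$. Both tuples are therefore free, and adding $t$ is an HNN extension.

For the converse we use Gersten's centralizer argument. Let $g$ and $h$ be non-commuting elements of some group $G$. It is enough to find an unsolvable subsystem.

Suppose that $\{x,y,z\}$ and $\{x',y',z'\}$ are disjoint triangles and that $z$ is adjacent to $z'$. Impose
$$[x,y]=[x',y']=g,\qquad [x,z]=[y,z]=[x',z']=[y',z']=1,\qquad [z,z']=h.$$
In any solution $z$ and $z'$ centralize $g$. Hence so does $h$, a contradiction.

Suppose instead that $\{x,y,z\}$ and $\{x',y',z\}$ are triangles meeting only in $z$. Impose
$$[x,y]=[x',y']=g,\qquad [x,z]=[y,z]=[x',zh]=[y',zh]=1.$$
Now $z$ and $zh$ centralize $g$, which gives the same contradiction.
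\end{proof}

We do not know whether $K_\Lambda$ is Kervaire when $\Lambda$ consists of two triangles with a common edge.

Our proof of Theorem \ref{main} depends on the fact that the link is an octahedron. For words with cancellation the link can be a much more complicated graph, and Question \ref{q} remains open in that generality. Moreover, Lemma \ref{long} gives no information about finite quotients of the solution group. This leaves the following question.

\begin{question}
If the group $G$ in Theorem \ref{three} is finite, can $x,y,z$ be found in a finite overgroup?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ge1}
S.~M. Gersten, \emph{Reducible diagrams and equations over groups}, Essays in group theory, Math. Sci. Res. Inst. Publ., vol.~8, Springer, New York, 1987, 15--73.

\bibitem{Ge2}
S.~M. Gersten, \emph{Amalgamations and the Kervaire problem}, Bull. Amer. Math. Soc. (N.S.) \textbf{17} (1987), 105--108.

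\bibitem{GR}
M.~Gerstenhaber and O.~S. Rothaus, \emph{The solution of sets of equations in groups}, Proc. Nat. Acad. Sci. U.S.A. \textbf{48} (1962), 1531--1533.

\bibitem{Gro}
M.~Gromov, \emph{Random walk in random groups}, Geom. Funct. Anal. \textbf{13} (2003), 73--146.

\bibitem{Gru}
D.~Gruber, \emph{Groups with graphical $C(6)$ and $C(7)$ small cancellation presentations}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2051--2078.

\bibitem{Ho}
J.~Howie, \emph{On pairs of $2$-complexes and systems of equations over groups}, J. Reine Angew. Math. \textbf{324} (1981), 165--174.

\bibitem{LS}
R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial group theory}, Springer, Berlin, 1977.

\bibitem{NT}
M.~Nitsche and A.~Thom, \emph{Universal solvability of group equations}, J. Group Theory \textbf{25} (2022), 1--10; arXiv:1811.07737.

\bibitem{OA}
OpenAI, \emph{Nonsingular systems of equations over arbitrary groups}, preprint, 2026, \texttt{github.com/openai/math}.

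\bibitem{Pe}
V.~G. Pestov, \emph{Hyperlinear and sofic groups: a brief guide}, Bull. Symbolic Logic \textbf{14} (2008), 449--480.

\end{thebibliography}

\end{document}
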